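# Rigorous Determination of the Critical Regime near the Density-Driven Superfluid to Mott Insulator Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-temperature correlation length of the two-dimensional Bose-Hubbard model near a density-driven quantum critical point, in the thermodynamic limit and with proved error bounds. We establish the universal scaling law together with its first correction. This gives an asymptotic formula for the boundary at which the law fails by a prescribed small amount. The result holds at the edge of the empty lobe for every repulsion, hard cores included, and at both edges of every Mott lobe at sufficiently strong coupling.

## I. Introduction

Optical lattice experiments can resolve the neighborhood of a quantum phase transition [1], but only at a finite temperature. To interpret them, one must know over which range an effective theory is accurate. For the two-dimensional Bose-Hubbard model [2], Lee, Fang and Wang [3] addressed this question by quantum Monte Carlo simulation. They fitted the correlation length $\xi$ to the Berezinskii-Kosterlitz-Thouless (BKT) law and, near the tip of the Mott lobe, to the law $\xi\propto1/T$ (see also [4]). Each regime was taken to end where the fit leaves a 1% tolerance. Such boundaries refer to particular couplings and finite lattices.

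Away from the tip, the transition is driven by the density. There a scaling law for $\xi$ is predicted by diagrammatic and renormalization group arguments [5–8], and the approach to the BKT point is described by a classical field theory [9,10]. The rigorous results are weaker. Seiringer and Ueltschi [11] obtained exponential decay by comparison with the ideal gas, which gives no finite bound on $\xi$ at or above the critical chemical potential. The classical field theory has been derived in finite volume with rescaled interactions [12]. A Simon-Lieb inequality is known for hard-core bosons [13], and a proof of the BKT singularity has been announced for the classical XY model [14]. To our knowledge, even the leading term of the quantum critical law for $\xi$ has not been proved.

In this paper, we prove that law and its first correction directly from the Hamiltonian, without assuming a weak interaction. The correction turns the tolerance criterion of Ref. [3] into a formula. We do not treat the tip of the lobe, and we do not prove that a BKT transition occurs.

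Section II states the results. Section III derives a correlation inequality and an equation of motion, from which Sec. IV obtains the correlation length. Section V locates the boundaries of the critical regimes, and Sec. VI discusses experiments.

## II. Hamiltonian and correlation length

### A. The edge of the lobe

We consider
$$H=-J\sum_{\langle x,y\rangle}(a_x^\dagger a_y+\mathrm{h.c.})+\frac U2\sum_xn_x(n_x-1)-\mu\sum_xn_x,\qquad0<U\le\infty,\tag{1}$$
on an $L\times L$ torus. For any subsequential limit $L\to\infty$ of the thermal state, let $n$ be the density and define
$$\xi^{-1}=\sup\Big\{h\ge0:\sum_xe^{hx_1}\langle a_0^\dagger a_x\rangle<\infty\Big\}.\tag{2}$$
The empty lobe ends at $\mu_c=-4J$, and we write $\delta=\mu-\mu_c$. For $T<J$, define the running coupling $g$, the Hartree-Fock gap $r>0$ and the Ginzburg parameter $\lambda$ by
$$\frac1g=\frac JU+\frac{\ln(J/T)}{8\pi},\qquad r+\delta=2gJn_0,\qquad n_0=-\frac{T}{4\pi J}\ln(1-e^{-r/T}),\qquad\lambda=\frac{gT}r.\tag{3}$$
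The solution $r$ is unique and decreases with $\delta$.

### B. The scaling law and its first correction

**Theorem 1.** *There are absolute constants $g_0,\lambda_0>0$ such that, if $g\le g_0$, $T\le g^2J$, $\delta\ge-T$ and $\lambda\le\lambda_0$, then*
$$\frac J{\xi^2}=r\Big[1-\frac{\lambda^2}{32}+O\big(\lambda^3+\lambda g^{1/25}\big)\Big],\tag{4}$$
$$n=n_0+\frac TJ\,O\big(\lambda^2+g^{1/25}\big).\tag{5}$$
*The error constants are absolute.*

For each $U$, the first two conditions hold at all sufficiently low temperatures. The last two include $\mu=\mu_c$ and allow $\delta$ up to $(gT/2\pi)[\ln(1/g)-O(1)]$.

**Theorem 2.** *Let $m\ge0$ be an integer, $J_m=(m+1)J$ and $\mu=mU\mp(4J_m-\delta)$. The two signs describe the upper edge of lobe $m$ and the lower edge of lobe $m+1$. Define $g,r,\lambda$ as for hard-core bosons with hopping $J_m$, and assume the conditions of Theorem 1 for that model. Then Eq. (4), with $J_m$ in place of $J$, holds for every finite $U\ge U_*(m,J,T,\delta)$.*

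The leading term of Eq. (4) is the prediction of Refs. [6–8]. The correction agrees with formal two-loop perturbation theory for the classical field. The new step is to prove both for the quantum model in infinite volume.

## III. Correlation inequality and equation of motion

We set $J=1$ and
$$\beta=1/T,\quad s=\beta/2,\quad M=\lceil g^{-1/10}\rceil,\quad\tau=s/M,\quad\ell=\ln(1/g),\quad\zeta=g^{1/25}.\tag{6}$$
The symbol $\lesssim$ hides absolute constants, and $L$ is taken large at fixed $T$ and $U$. The hypotheses imply $gT\le r\le2T$ and $n_0\lesssim T\ell$. We write $|x|=\max_i|x_i|$ and $p_t=e^{t\Delta}$ for the lattice heat kernel. The dispersion of $-\Delta$ is $\epsilon(k)$.

Let $\mathcal T=e^{-sH}$. For $U=\infty$, this means the limit $U\to\infty$ on the full Fock space, and the three lemmas below pass to that limit.

Introduce commuting symbols $\psi_X,\bar\psi_X$, where $X=(x,j)$ and $j\in\mathbb Z_2$ labels two time slices. For a monomial $F$, put
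$$\langle F\rangle=\mathrm{Tr}(F^{(1)}\mathcal TF^{(0)}\mathcal T)/\mathrm{Tr}\,\mathcal T^2 .$$
Here $F^{(j)}$ collects the factors on slice $j$, with $\psi\to a$, $\bar\psi\to a^\dagger$, and every $a$ to the left of every $a^\dagger$.

All these operators have nonnegative entries in the occupation basis, so $\langle F\rangle\ge0$. Transposition shows that $\langle\cdot\rangle$ is invariant under $\psi\leftrightarrow\bar\psi$. Every relation therefore has a conjugate, which we mark with a bar. The function $G(X)=\langle\psi_X\bar\psi_0\rangle$ is even, and $G(x,0)=\delta_{x,0}+\langle a_0^\dagger a_x\rangle$.

### A. Gaussian upper bound

**Lemma 1.** *With $\bar\partial_Y=\partial/\partial\bar\psi_Y$,*
$$D(X;F):=\sum_YG(X-Y)\langle\bar\partial_YF\rangle-\langle\psi_XF\rangle\ge0.\tag{7}$$
*By iteration, $\langle F\rangle$ is at most its Wick sum with propagator $G$.*

This is a bosonic analogue of Newman's inequality [15]. The proof uses path switching for matchings, a classical device that Ref. [13] applies to hard-core bosons.

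*Proof.* Take a Trotter step $\varepsilon$. Let $A$ be the nonnegative one-body matrix with $1+\varepsilon\mu$ on the diagonal and $\varepsilon$ between neighbors. Let $Q=\lceil1/(\varepsilon U)\rceil$ and $\Pi=\prod_x\prod_{i<n_x}(1-i/Q)$. The alternating product of $\Pi$ and the second quantization of $A$ converges to $\mathcal T$ in each particle sector. Traces converge too, because $0\le\Pi\le\exp[-\sum_xn_x(n_x-1)/2Q]$.

The operator $\Pi$ is obtained by spreading each particle uniformly over $Q$ channels at its site, forbidding double occupation of a channel, and recombining. Between such channel states, Wick's theorem expresses each Trotter step as a permanent, including any inserted fields.

The trace is therefore a sum over perfect matchings of a bipartite graph with nonnegative weights. Each channel at each step has an entrance and an exit, joined by an edge of weight 1 that represents an empty channel. Exits are joined to the next entrances with weights $A_{xy}/Q$. Each field adds one vertex, with opposite colors for $\psi$ and $\bar\psi$.

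Superpose a matching for $\psi_XF$ and a matching with no fields. The alternating path from $\psi_X$ ends at a field of the opposite color, say $\bar\psi_Y$. Exchanging the two matchings along this path preserves the product of their weights and is injective. It produces one matching for $\psi_X\bar\psi_Y$ and one for the remaining fields. Summing and letting $\varepsilon\to0$ gives Eq. (7). ∎

### B. Two-body collisions

For two independent walks $\gamma,\gamma'$ with generator $\Delta$, let $f_I=1-\exp(-U\int_I\mathbf 1[\gamma=\gamma']\,dt)$. Let $R_t$ be the sum of $f_{[0,t]}$ over all translates of $\gamma'$, and put $v(t)=\mathbb ER_t$.

**Lemma 2.** *For $\tau\le t\le s$, we have $v(t)=gt[1+O(g^{1/2})]$ and $\mathbb ER_t^4\lesssim(gt)^4$.*

*Proof.* We adapt the classical estimate for the range of a walk [16]. It suffices to work on $\mathbb Z^2$, since the torus variable is smaller and converges as $L\to\infty$. Time reversal gives $v'(t)=U\,\mathbb E(1-f_{[0,t]})$ for walks started together, so $v'$ decreases. Duhamel's formula gives
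$$v'(t)/U+\int_0^tp_{2u}(0)\,v'(t-u)\,du=1.$$
Put $b(t)=1/U+\int_0^tp_{2u}(0)\,du$. The identity at times $t$ and $2t$ yields
$$1-p_{2t}(0)v(t)\le v'(t)b(t)\le1.$$
Now $b(t)=1/g+O(\ell)$ for $g^2\beta\le t\le\beta$, $b(t)\gtrsim1$ for $t\ge1$, and $v(1)\le9$. Integrating the upper inequality gives $v(t)\le gt[1+O(g^{1/2})]$. The lower inequality and $v(t)\ge tv'(t)$ give the matching bound.

For the moment bound, mark the relative walk at Poisson rate $U$, and let $N$ count the distinct marked sites. Then $R_t=\mathbb E[N\mid\gamma,\gamma']$. The strong Markov property gives $\mathbb P(N\ge i+j)\le\mathbb P(N\ge i)\mathbb P(N\ge j)$. Since $\mathbb EN=v(t)\ge1$, the variable $N/v(t)$ has uniform exponential tails. ∎

### C. Evolution over half a period

Write $f=f_{[0,s]}$ and $f^*=\sum_{i=2}^{M-1}f_{[(i-1)\tau,i\tau]}$. For $X=(x,j)$, start walks $\gamma_0,\gamma_1,\gamma_2$ at $x,z,z'$, and let $f_{ab}$ refer to the pair $\gamma_a,\gamma_b$. Abbreviate $\psi_a=\psi_{(\gamma_a(s),j-1)}$ and $\bar\psi_z=\bar\psi_{(z,j)}$. Define
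$$\mathsf V_X=e^{2\delta s}\sum_z\mathbb E\big[f_{01}^*\,\bar\psi_z\psi_0\psi_1\big],$$
$$\mathsf W_X=e^{2\delta s}\sum_z\mathbb E\big[|f_{01}-f_{01}^*|\,\bar\psi_z\psi_0\psi_1\big]+e^{3\delta s}\sum_{z,z'}\mathbb E\big[f_{01}(f_{02}+f_{12})\,\bar\psi_z\bar\psi_{z'}\psi_0\psi_1\psi_2\big].$$
Let $P$ be the kernel $e^{\delta s}p_s$, supported at time difference 1.

**Lemma 3.** *For every monomial $F$,*
$$\langle\psi_XF\rangle=\langle\bar\partial_XF\rangle+(P*\langle\psi F\rangle)(X)-\langle\mathsf V_XF\rangle+O(\langle\mathsf W_XF\rangle).\tag{8}$$
*The first two terms on the right are also an upper bound.*

*Proof.* In the Feynman-Kac formula [17], a set $I$ of walks has interaction weight $w(I)=\prod_{a<b\in I}(1-f_{ab})$. The operator $a_x\mathcal T$ singles out a walk 0 that starts at $x$. We use
$$0\le\prod_a(1-f_{0a})-1+\sum_af_{0a}\le\sum_{a\ne b}f_{0a}f_{0b},\qquad0\le w(I\setminus a)-w(I)\le\sum_{b\ne a}f_{ab}\,w(I\setminus\{a,b\}).$$
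Together these give
$$0\le w(I\cup0)-w(I)+\sum_af_{0a}w(I\setminus a)\le\sum_{a\ne b}f_{0a}(f_{0b}+f_{ab})\,w(I\setminus\{a,b\}).$$
The term $w(I)$ represents $\mathcal T(Pa)_x$. Each further walk removed from $w$ contributes an $a^\dagger$ to the left of $\mathcal T$ and an $a$ to its right.

Now commute $a_x$ through the other fields on its slice, which produces $\bar\partial_XF$. Insert the inequalities, and replace $f$ by $f^*$ in the two-body term. This gives Eq. (8). The last claim follows from $w(I\cup0)\le w(I)$. ∎

We call $\mathsf V$ and $\mathsf W$ *vertices*. Their *legs* are their fields and their root $X$. Three properties will be used.

First, every leg of $\mathsf V$ carries a convolution with $p_\tau$, because $f^*$ omits the first and last intervals.

Second, the coefficients of $\mathsf V$ are symmetric in the two $\psi$ legs. Indeed, Duhamel's formula writes each term as an integral over a time at which both particles occupy one site.

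Third, define the *mass* of a vertex as the sum of its coefficients weighted by $e^{c\sqrt Td}$. Here $d$ is the diameter of its legs and $c$ is any fixed constant. The masses of $\mathsf V$ and of the two parts of $\mathsf W$ are
$$O(gs),\qquad O(gsM^{-1/2}),\qquad O(g^2s^2).\tag{9}$$
To see this, note that $d$ is controlled by the maximal displacements of walks that meet. The weight therefore has bounded moments, and Lemma 2 with Hölder's inequality gives the first and third bounds. Both $f$ and $f^*$ dominate $f_{[\tau,s-\tau]}$. The unweighted mass of $|f-f^*|$ is thus at most $v(s)+(M-2)v(\tau)-2v(s-2\tau)\lesssim gs/M$. The Cauchy-Schwarz inequality then gives the second bound.

## IV. Correlation length near the quantum critical point

We combine diagrammatic inequalities with a continuity argument, following the strategy of Brydges, Fröhlich and Sokal for classical fields [18].

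### A. The Hartree-Fock propagator

Let $q=e^{-rs}p_s$ at time difference 1, and let $C=\sum_{i\ge0}q^{*i}$. In convolution identities, 1 is the unit mass at the origin. Put
$$\|u\|_h=\sum_Xe^{h|x|}|u(X)|,\qquad\kappa=\tfrac34\sqrt r,\qquad\kappa'=\tfrac54\sqrt r.$$
Exponential tilting gives the standard bound $p_t(x)\lesssim t^{-1}\exp(1.2h^2t-h|x|-|x|/\sqrt t)$ for $t\ge\tau$ and $h=\kappa,\kappa'$. Summing over $i$ gives $\|C\|_\kappa\lesssim T/r$ and
$$p_\tau*C\lesssim Te^{-\kappa|x|}\big[\Lambda(x)+Me^{-\sqrt T|x|}\big],\qquad p_\tau*C*C\lesssim Te^{-\kappa|x|}\big[T/r+M\big].\tag{10}$$
Here $\Lambda(x)=1+\ln_+\frac1{r(|x|^2+\beta)}\lesssim\ell$. The terms containing $M$ are absent if $p_\tau$ is replaced by $p_s$.

We measure the error of $C$ by
$$\eta=T^{-1}\sup_Xe^{\kappa|x|}\,(p_\tau*|G-C|)(X).$$
At $\delta=-T$, Lemma 3 gives $1\le G\le\sum_iP^{*i}$, so $\eta$ is bounded by an absolute constant $\eta_0\ge1$. Until Sec. IV C we assume $\eta\le2\eta_0$. Equation (10) then remains true with one factor $C$ replaced by $G$.

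Write $\mathsf V_X=\sum V\bar\psi_Z\psi_Y\psi_{Y'}$, and apply the conjugate of Eq. (7) to $\bar\psi_Z$. This gives
$$\langle\mathsf V_XF\rangle=(\Sigma*\langle\psi F\rangle)(X)+\mathcal A(X;F)-\mathcal B(X;F).$$
The kernel $\Sigma$ comes from the two contractions inside the vertex, and
$$\mathcal A=\sum V\sum_{X'}G(X'-Z)\Big\langle\psi_Y\psi_{Y'}\frac{\partial F}{\partial\psi_{X'}}\Big\rangle\ge0,\qquad\mathcal B=\sum V\,\bar D(Z;\psi_Y\psi_{Y'}F)\ge0.$$
We claim that the choice of $r$ makes $\sigma=q-P+\Sigma$ small:
$$\|\sigma\|_{\kappa'}\lesssim g(\eta+\zeta).\tag{11}$$

Integrating out the free parts of the walks gives $\Sigma=2(M-2)e^{2\delta s}\,p_{s-\tau}*\nu$. For two walks started at the origin,
$$\nu(x)=\mathbb E\big[R_\tau\,(p_{s-\tau}*G)(\gamma'(\tau),1);\ \gamma(\tau)=x\big].$$
Replacing $G$ by $C$ and using the Fourier transform,
$$(p_{s-\tau}*G)(y,1)=e^{rs}\!\int\!\frac{d^2k}{(2\pi)^2}\frac{e^{\tau\epsilon}\cos(k\cdot y)}{e^{\beta(\epsilon+r)}-1}+O(T\eta+T^2)=e^{rs}n_0+O\big(T\eta+T^2(\tau+|y|^2)\big).$$
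The remainder contributes $O(g\eta+g/M)$ to $\|\Sigma\|_{\kappa'}$.

The kernel $\mathbb E[R_\tau;\gamma(\tau)=x]-v(\tau)p_\tau(x)$ has zero sum and weighted first moment $O(g\tau^{3/2})$. Since $\|\nabla p_{s-\tau}\|_{\kappa'}\lesssim s^{-1/2}$, its convolution with $p_{s-\tau}$ has norm $O(g\tau M^{-1/2})$. Hence
$$\Sigma=2gn_0s\,e^{(2\delta+r)s}p_s+O(g\eta+g\ell M^{-1/2})$$
in norm. On the other hand, $P-q=e^{\delta s}(1-e^{-(r+\delta)s})p_s$, with $(r+\delta)s=2gn_0s=O(g\ell)$. This proves Eq. (11).

For $F=\bar\psi_0$, Eq. (8) now reads
$$(1-q)*G=1+E,\qquad E=-\sigma*G+\mathcal B(\cdot;\bar\psi_0)+O(\langle\mathsf W\bar\psi_0\rangle).\tag{12}$$
For general $F$, it gives
$$(1-q)*D=E*\langle\bar\partial F\rangle+\sigma*\langle\psi F\rangle+\mathcal A-\mathcal B+O(\langle\mathsf WF\rangle).\tag{13}$$
Convolving with $C$ and using Lemma 1, we obtain
$$D=C*(\mathcal A-\mathcal B)+O\big(\Theta*\langle\bar\partial F\rangle+C*\langle\mathsf WF\rangle\big),\qquad\Theta=|G-C|+C*|\sigma|*G.\tag{14}$$
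Dropping $\mathcal B$ gives an upper bound on $D$.

### B. Estimates for diagrams

Equation (14) and Lemma 1 generate connected diagrams with $N\le3$ vertices, at most one of which is of type $\mathsf W$. Conjugate vertices count as the same type. The first vertex is rooted at $X$. One leg is joined by $G$ to the source $\bar\psi_0$, and the other legs are paired by internal lines. The value of a diagram is thus $(\Phi*G)(X)$ for a kernel $\Phi\ge0$.

We say that a line $u$ has *size* $\theta\lesssim1$ if $p_\tau*u\lesssim\theta Te^{-\kappa|x|}$. By Eqs. (10) and (11), $\Theta$ has size $\eta+\zeta$. Every internal line either has a size or is at most $C+G$. A *loop* is a line with both ends at one vertex. Loops at $\mathsf W$ are always $G$ lines.

**Lemma 4.** *Suppose that:*

*(a) every loop at a $\mathsf V$ vertex has a size;*

*(b) either the source is attached to the first vertex, or the first vertex and the source's vertex each have at least three internal lines that are not loops.*

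*Then $\|\Phi\|_{\kappa'}\lesssim g\lambda^{N-1}\theta+g\zeta$, where $\theta$ is the product of the sizes. If the diagram contains $\mathsf W$, then $\|\Phi\|_{\kappa'}\lesssim g\zeta$.*

*Proof.* A loop at $\mathsf W$ joins different slices, so Lemma 3 bounds it by $P*G\lesssim T\ell$. Every other line ends on a $\mathsf V$ vertex and absorbs a factor $p_\tau$. It then obeys Eq. (10) or its size bound. We fix the relative positions of the legs within each vertex. The exponential factors that this costs are included in the masses (9).

Suppose the source is not at the first vertex. Since $N\le3$, every cut between these two vertices isolates one of them. By (b) and Menger's theorem, they are joined by three edge-disjoint paths. We share the weight $e^{\kappa'|x|}$ among these paths, and every line keeps a decay rate $\kappa-\kappa'/3=\sqrt r/3$.

First omit the terms containing $M$ in Eq. (10). There are at most six lines, so the product of their factors $\Lambda$ is at most the sum of their sixth powers. For each term, we sum over positions along a spanning tree that contains the corresponding line. Each sum gives $O(1/r)$. With only $\mathsf V$ vertices, the result is
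$$(gs)^N\,T^{2N-1}\,r^{1-N}\theta\lesssim g\lambda^{N-1}\theta .$$
A vertex $\mathsf W$ gives an extra factor $O(\ell M^{-1/2}+g\ell^2)\lesssim\zeta$.

If some line carries $Me^{-\sqrt T|x|}$, then $N\ge2$. We put that line in the tree, where its sum gives $M/T$, and bound every other bracket by $O(M)$. The contribution is $O(g\lambda^{N-1}M^6r/T)\lesssim g^2M^6\lesssim g\zeta$. ∎

### C. The leading order

Label the legs of the first vertex $Z_1,Y_1,Y_1'$. Then $\mathcal B(\cdot;\bar\psi_0)=\sum V\bar D(Z_1;F_1)$, with $F_1=\psi_{Y_1}\psi_{Y_1'}\bar\psi_0$. We bound $\bar D$ by the conjugate of Eq. (14) and then use Wick sums.

Three kinds of diagrams appear: one vertex with a $\Theta$ loop, two $\mathsf V$ vertices joined by three lines (the *sunset*), and diagrams containing $\mathsf W$. All satisfy (a) and (b), because the first vertex has only $\psi$ legs left to contract. With Eqs. (11) and (12), this gives a kernel $\Phi_1\ge0$ such that
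$$|E|+|\sigma|*G\le\Phi_1*G,\qquad\|\Phi_1\|_{\kappa'}\lesssim g(\lambda+\eta+\zeta).\tag{15}$$
Since $|G-C|\le C*\Phi_1*G$, Eq. (10) yields $\eta\lesssim(\lambda+gM)(\lambda+\eta+\zeta)$. For small $g_0$ and $\lambda_0$, the assumption $\eta\le2\eta_0$ therefore implies $\eta<1$, and in fact
$$\eta\lesssim\lambda^2+\zeta.\tag{16}$$
At fixed $L$, $\eta$ is continuous in $\delta$, and $\eta\le\eta_0$ at $\delta=-T$. Hence Eq. (16) holds throughout the domain of Theorem 1.

The density follows at once. Lemma 3 and the bound $\langle a_0^\dagger a_x\rangle\le n$ give
$$[p_\tau*(G-1)](0,0)\le n\le(P*G)(0,0).$$
Replacing $G$ by $C$ shows that both sides equal $n_0+O(T\eta+T\zeta)$. This is Eq. (5).

### D. The first correction

Let $S$ be the kernel of the sunset with three lines $C$, summed over its two pairings. We show that
$$|E-S*G|\le\Psi*G,\qquad\|\Psi\|_{\kappa'}\lesssim g(\lambda^2+\zeta).\tag{17}$$
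Call a term *negligible* if it obeys this bound. We repeat the previous step, now using Eq. (14) as an equality. The terms containing $\sigma$, $\Theta$ or $\mathsf W$ are negligible by Eq. (16). It remains to treat $\bar{\mathcal A}$ and $\bar{\mathcal B}$. Both contain a second vertex $\sum V\psi_{Z_2}\bar\psi_{Y_2}\bar\psi_{Y_2'}$, whose root is joined to $Z_1$ by $C$.

The term $\bar{\mathcal A}$ contains $G(Z_2)\langle\bar\psi_{Y_2}\bar\psi_{Y_2'}\psi_{Y_1}\psi_{Y_1'}\rangle$. The four-point function equals its Wick sum minus $\bar D(Y_2;\bar\psi_{Y_2'}\psi_{Y_1}\psi_{Y_1'})$. Replacing $G$ by $C$ in the Wick sum gives $S*G$. By Eq. (14), every remainder is a sunset with a line of size $\lambda^2+\zeta$, or a three-vertex diagram obeying (a) and (b). These are negligible.

The term $\bar{\mathcal B}$ contains $D(Z_2;F_2)$, with $F_2=\bar\psi_{Y_2}\bar\psi_{Y_2'}F_1$. Equation (14) is not sufficient here. It would attach the source through $\Theta$, which is not small compared with $G$ at large distances. We therefore use a larger gap, and put
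$$q'=e^{-3rs}q,\qquad C'=\sum_{i\ge0}q'^{*i}\le C,\qquad K=C'*(q-q').$$
The heat kernel bound gives $\|C'\|_{\kappa'}\lesssim T/r$ and $\|K\|_{\kappa'}\lesssim1$. Since $K\le3rs\,C*q$, Eq. (10) shows that $K*G$ has size 1. Equations (13) and (15) imply
$$D\le C'*\Phi_1*G*\langle\bar\partial F_2\rangle+C'*\mathcal A+C'*\langle\mathsf WF_2\rangle+K*D.\tag{18}$$
We treat the four terms in turn.

1. The line $C'*\Phi_1*G$ has size $\lambda^2+\zeta$, by the estimate that gave Eq. (16). If it forms a loop at the second vertex, the source is attached to the first vertex and Lemma 4 applies. Otherwise it ends at the source. We then obtain a sunset convolved with $C'*\Phi_1$, whose norm is $O(\lambda^2+\zeta)$.

2. The term $C'*\mathcal A$ gives three $\mathsf V$ vertices and no loops, so Lemma 4 applies.

3. The term containing $\mathsf W$ obeys (a) and (b), with one exception: the source is attached to $\mathsf W$, and all the other fields of $\mathsf W$ form loops. That case is a sunset convolved with a kernel of norm $O(g\zeta\|C'\|_{\kappa'})=O(\lambda\zeta)$.

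4. In $K*D$, we bound $D(X';F_2)$ by the full Wick sum of $\psi_{X'}F_2$ minus $\langle\psi_{X'}F_2\rangle$. This difference equals
$$\bar D(Y_2;\bar\psi_{Y_2'}\psi_{X'}F_1)+\sum_YG(Y-Y_2)\,\bar D\Big(Y_2';\frac{\partial(\psi_{X'}F_1)}{\partial\psi_Y}\Big).$$
We apply the conjugate of Eq. (14). The line $\Theta$ now starts at a $\bar\psi$ leg, so it cannot end at the source. Each diagram has either a $\Theta$ line or a third vertex. The line reaching $X'$ is convolved with $K$ and ends at $Z_2$. If it is internal, it is $K*G$ or $K*\Theta$, so it has a size and (a) holds. If it is the source line, the convolution costs $\|K\|_{\kappa'}\lesssim1$. Condition (b) holds because a conjugate vertex that receives the source still has its root and at least two $\bar\psi$ legs outside loops.

All four terms are negligible, which proves Eq. (17).

### E. The decay rate

The bounds are uniform in $L$, so Eqs. (12) and (17) pass to any limit state, along a further subsequence for $\Psi$. We may take $\Psi$ to be reflection symmetric. Write $\hat u(h)=\sum_Xe^{hx_1}u(X)$ for $0\le h\le\kappa'$.

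To evaluate $\hat S$, compare each of its lines with $c=T(r-\Delta)^{-1}$. Apply Plancherel's theorem separately to $\epsilon\le T$ and $\epsilon>T$. For a shift $y$ and $j=0,1$, this gives
$$\sum_x|(p_\tau*C)(x+y,j)-c(x)|^2=\int\!\frac{d^2k}{(2\pi)^2}\Big|\frac{e^{ik\cdot y-\tau\epsilon-js(\epsilon+r)}}{1-e^{-\beta(\epsilon+r)}}-\frac T{\epsilon+r}\Big|^2\lesssim TM+T^2|y|^2\ell.$$
The shifts are of order $\sqrt\beta$ by Eq. (9). With the weight $e^{\kappa'|x|/2}$, each line and $c$ have fourth-power norm $O(TMr^{-1/4})$. By Hölder's inequality, replacing the three lines by $c$ changes $\hat S$ by $O(g^2M^{5/2}\sqrt{T/r})\lesssim g\zeta$.

Each vertex has unweighted mass $gs[1+O(1/M+r/T)]$. There are two pairings, and two time slices for the second vertex. Thus
$$\hat S(h)=4(gs)^2\sum_xe^{hx_1}c(x)^3+O(g\zeta)=\frac{g\lambda}{4\pi^2}\int_0^\infty uI_0\Big(\frac{hu}{\sqrt r}\Big)K_0(u)^3\,du+O(g\zeta).\tag{19}$$
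The second equality uses the local limit estimate $c(x)=(T/2\pi)K_0(\sqrt r\,|x|_2)+O(T/|x|)$, which causes a relative error $O(\sqrt r)$. The Bessel moment $\int_0^\infty uI_0(u)K_0(u)^3du$ equals $\pi^2/16$ [19]. For $h^2=r(1-\alpha)$ with $|\alpha|\le1/2$, we therefore have
$$\hat S(h)=\frac{g\lambda}{64}+O(g\lambda|\alpha|+g\zeta),\qquad\hat q(h)=\exp\Big[-\frac{g\alpha}{2\lambda}+O(T)\Big].$$

Equations (12) and (17) give
$$1+(q+S-\Psi)*G\le G\le1+(q+S+\Psi)*G.$$
If $\hat q+\hat S+\hat\Psi<1$, iteration of the upper bound shows that $\hat G(h)<\infty$, since $G$ is bounded. Conversely, if $\hat G(h)<\infty$, the lower bound forces $\hat q+\hat S-\hat\Psi<1$.

Choose $\alpha=\lambda^2/32\pm c_1(\lambda^3+\lambda\zeta)$, with $c_1$ a large absolute constant. Then $\hat G(h)$ is finite for the upper sign and infinite for the lower sign. Since $G(\cdot,1)\le e^{\delta s}p_s*G(\cdot,0)$, the sum in Eq. (2) converges exactly when $\hat G(h)$ does. This proves Theorem 1. ∎

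### F. Higher Mott lobes

Restore $J$, and now let $G(x,t)=\langle a_x(t)a_0^\dagger\rangle$ for $0\le t<\beta$. The matching representation of Lemma 1 allows arbitrary times and gives two more inequalities.

First, let $G$ and $G'$ belong to two tori that both contain a centered box $B$ and its neighbors. Superpose a matching for $G$ and a matching of the other torus with no fields. Follow the path from the source until it ends or first crosses the boundary of $B$. Switch along this part of the path and delete the crossing edge, if there is one. As in Ref. [13], this gives
$$G(x,t)\le\mathbf 1_B(x)G'(x,t)+J\sum_{(y,y')}\int_0^\beta G'(y,u)\,G(x-y',t-u)\,du.\tag{20}$$
The sum runs over boundary bonds in both orientations.

Second, at equal times, superpose matchings for $\psi_{2x}\bar\psi_x$ and $\psi_x\bar\psi_0$. The path from $\psi_{2x}$ ends at $\bar\psi_x$ or at $\psi_x$. Switching gives, for $x\ne0$,
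$$G(x)^2\le\langle a_{2x}(n_x+1)a_0^\dagger\rangle+G(0)G(2x).\tag{21}$$

Constants may now depend on $m$. The pressure lies between the zero-hopping pressures at $\mu\pm4J$. Convexity then bounds $n$, and hence $G\le1+n$, uniformly for large $U$. We have $(n_x+1)^k\le a_x^ka_x^{\dagger k}$. By Hölder's inequality and Lemma 1, the first term in Eq. (21) is thus $O(k\,G(2x)^{1-1/k})$. Choosing $k\approx1+|\ln G(2x)|$ gives
$$G(x)^2\lesssim G(2x)\big(1+|\ln G(2x)|\big).$$
Iterating along $x,2x,4x,\dots$, we obtain for $x_1>0$
$$\xi^{-1}\le\frac{-\ln G(x)+O\big(\ln(2+|\ln G(x)|)\big)}{x_1}.\tag{22}$$

On a fixed torus, the limit $U\to\infty$ in Theorem 2 projects onto occupations $m$ and $m+1$. For $x\ne0$, $G/(m+1)$ then converges to the Green function of hard-core bosons with hopping $J_m$. The two signs of $\mu-mU$ are related by particle-hole symmetry. Let $G_\infty$ be a limit state of that model, with correlation length $\xi_\infty$ given by Theorem 1. The last claim of Lemma 3, applied over a time $t$, extends its decay to unequal times.

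Fix $h<1/\xi_\infty$. Choose first $B$, then the torus of $G'$, and then $U$ large. The boundary kernel in Eq. (20) then has arbitrarily small mass with the weight $e^{hx_1}$. Iteration gives $\xi^{-1}\ge h$.

Using Eq. (20) also with the two tori exchanged shows that $G(x)\to(m+1)G_\infty(x)$ in infinite volume. For $h>1/\xi_\infty$, there are points with $x_1$ arbitrarily large and $G_\infty(x)\ge e^{-hx_1}$. Equation (22) then gives $\limsup_{U\to\infty}\xi^{-1}\le h$. Hence $\xi\to\xi_\infty$, which proves Theorem 2. ∎

## V. Boundaries of the quantum critical and BKT regimes

At $\mu=\mu_c$, Eq. (3) gives $\lambda\sim2\pi/\ln(1/g)$. For every fixed $U\in(0,\infty]$, Theorem 1 therefore yields
$$\xi^2\sim\frac{J}{4T}\,\frac{\ln(J/T)}{\ln\ln(J/T)}\qquad(T\to0).\tag{23}$$
Both the form and the prefactor are independent of the interaction.

We now apply the criterion of Ref. [3] with a small tolerance $\varepsilon$, and take $g^{1/25}\le\varepsilon$. The relative deviation of $\xi$ from the quantum critical law $\sqrt{J/r}$ is $\lambda^2/64+O(\lambda^3+\lambda g^{1/25})$. Within the domain of Theorem 1, it crosses $\varepsilon$ only at $\lambda=8\sqrt\varepsilon\,[1+O(\sqrt\varepsilon)]$. By Eq. (3), the boundary of the quantum critical regime is
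$$\mu^{QC}_\xi-\mu_c=\frac{gT}{2\pi}\Big[\ln\frac1g-\frac{\pi}{4\sqrt\varepsilon}-\frac12\ln\frac1\varepsilon+O(1)\Big].\tag{24}$$
The statement is two-sided. The law is accurate to $\varepsilon$ from $\mu_c-T$ up to this boundary, and it fails by more than $\varepsilon$ just beyond it.

The correlation length stays finite and close to $\sqrt{J/r}$ up to $\lambda=\lambda_0$. Any BKT singularity is therefore confined to $\delta\ge(gT/2\pi)[\ln(1/g)-O(1)]$. Classical-field simulations place the transition at $\delta\approx(gT/2\pi)\ln(26/g)$ [9]. If that nonrigorous value is accepted, the BKT regime has width $O(gT)$ in $\mu$, or relative width $O(1/\ln(1/g))$. This contrasts with the wide BKT regime found by fitting close to the tip [3].

## VI. Relation to experiments

The edge of the empty lobe is the quantum critical point studied with cesium atoms in Ref. [1]. Eliminating $r$ between Eqs. (4) and (5) gives
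$$\xi^{-2}=-\frac TJ\ln\big(1-e^{-4\pi Jn/T}\big)\,\big[1+O(\lambda^2+g^{1/25})\big].$$
The leading term contains neither $U$ nor $\mu$. It can be tested by combining an in situ density image with an interferometric measurement of $\xi$. At the boundary (24), $\xi^2\approx8\sqrt\varepsilon\,J/(gT)$, which sets the size of the box trap required.

For a 1% tolerance, the two-term formula suggests $\lambda\approx0.8$. This number is only indicative, because we have not evaluated $g_0$, $\lambda_0$ or the error constants.

## VII. Conclusion

We have proved the quantum critical law for the correlation length of two-dimensional lattice bosons, together with its first correction. This replaces a fitted boundary of the critical regime by the universal formula (24). The result covers the empty lobe at every repulsion, and every other lobe edge at strong coupling. For the higher lobes, the required coupling depends on the temperature. Removing that dependence, and treating the tip of the lobe, remain open problems.
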